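\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\cent}{\mathbf{C}}
\newcommand{\norm}{\mathbf{N}}
\newcommand{\F}{\mathrm{(F)}}
\newcommand{\CI}{\mathrm{(CI)}}
\newcommand{\Fp}{\mathrm{(F')}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\begin{document}
\title[Homogeneous induction and Gagola characters]{Homogeneous induction from non-normal subgroups and Gagola characters}
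\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a non-normal subgroup of a finite group $G$, with core $M$ and normal closure $N$. We determine when every nontrivial irreducible character of $H$ induces homogeneously to $G$. If $|H|$ is odd, this happens precisely when $G$ has a Gagola character and $H$ lies in its minimal normal subgroup. For subgroups of even order there is one further possibility, in which $M\neq 1$, $N$ is an abelian $2$-group and $|N:M|$ is a power of $4$. We show that it occurs for every power of $4$. In all cases $N$ is an abelian $p$-group. We also treat the condition that each coset $xH\neq H$ consists of conjugates of $x$ and $x^{-1}$, and the condition that its elements have equal order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $1<N<G$ be a normal subgroup. One says that $(G,N)$ is a \emph{Camina pair} if $xN\subseteq x^G$ whenever $x\in G\setminus N$. These pairs go back to Camina \cite{Camina}. An extreme case was studied by Gagola \cite{Gagola}. We call $(G,N)$ a \emph{Gagola pair} if it is a Camina pair and $N\setminus\{1\}$ is a single conjugacy class of $G$. A group admits such a pair exactly when it has a \emph{Gagola character}, that is, a nonlinear irreducible character vanishing on all but two classes. In that case $N$ is the unique minimal normal subgroup of $G$, and it is elementary abelian (see \cite[Lemma 2.1]{Gagola} and \cite[Lemma 2.5]{LMPST}). The doubly transitive Frobenius groups are the simplest examples.

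A character is \emph{homogeneous} if it is a multiple of an irreducible character. For a subgroup $1<H<G$, not necessarily normal, consider the following conditions.

\smallskip
\noindent
$\CI$: $\lambda^G$ is homogeneous for every nontrivial $\lambda\in\Irr(H)$.

\smallskip
\noindent
$\F$: $xH\subseteq x^G$ for every $x\in G\setminus H$.

\smallskip
\noindent
$\Fp$: $xH\subseteq x^G\cup(x^{-1})^G$ for every $x\in G\setminus H$.

\smallskip
The first was introduced by Kuisch and van der Waall \cite{KW}, and for normal $H$ it says that $(G,H)$ is a Camina pair. Suppose that $H$ is not normal, satisfies $\CI$ and has normal closure $N$. They proved that $(G,N)$ is a Camina pair, and that either $N$ is a $p$-group or $G$ is a Frobenius group with kernel $N$. (We quote \cite{KW} from the account in \cite{QT}.) The main theorem of Quan and Tong-Viet \cite[Theorem 1]{QT} states that $\CI$ and $\F$ are equivalent for every $H$.

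These results do not say which non-normal subgroups satisfy the two conditions. There is an evident supply: if $(G,N)$ is a Gagola pair, then every subgroup $1<H<N$ satisfies $\F$. Our first theorem shows that there are no others, except in one situation in characteristic $2$.

\begin{theorem}\label{thm1}
Let $H$ be a non-normal subgroup of a finite group $G$, with core $M$ and normal closure $N$. Then $(G,H)$ satisfies $\CI$, or equivalently $\F$, if and only if one of the following holds.
\begin{enumerate}[$(a)$]
\item $M=1$ and $(G,N)$ is a Gagola pair.
\item $M\neq 1$, $(G,M)$ is a Camina pair and $(G/M,N/M)$ is a Gagola pair. Moreover, $N$ is an abelian $2$-group, $q=|N:M|$ is a power of $4$, $|M|$ is a power of $q$, and $G\setminus N$ contains an involution.
\end{enumerate}
In either case, every subgroup strictly between $M$ and $N$ is non-normal and satisfies $\CI$.
\end{theorem}

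\begin{corol}\label{cor1}
Let $H$ be a non-normal subgroup of a finite group $G$ satisfying $\CI$. Then the normal closure of $H$ is an abelian $p$-group for some prime $p$. If $p$ is odd, then $H$ is elementary abelian and core-free, and all its nontrivial irreducible characters induce the same character of $G$.
\end{corol}

One might hope to eliminate case $(b)$. This is impossible, and the restriction on $q$ is exact.

\begin{theorem}\label{thm2}
Let $q=4^m$ with $m\geq 1$. There is a solvable group $G$ of order $q^{2q+6}(q-1)$ with normal subgroups $M<N$, of orders $q$ and $q^2$, such that both $(G,M)$ and $(G/M,N/M)$ are Gagola pairs. Consequently, a non-normal subgroup satisfying $\CI$ can have a nontrivial core of index $r$ in its normal closure if and only if $r$ is a power of $4$ greater than $1$.
\end{theorem}

Theorem \ref{thm1} is a classification in terms of Gagola pairs and Camina pairs, which we do not attempt to list. It leaves the following questions about case $(b)$, and we have not settled them.

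\begin{problem}
In case $(b)$ of Theorem \ref{thm1}, must $N$ be elementary abelian? Which powers of $q$ occur as $|M|$?
\end{problem}

For the weaker condition $\Fp$, it is shown in \cite[Theorem 2]{QT} that the normal closure of a non-normal $H$ is nilpotent. Starting from this, we obtain the following.

\begin{theorem}\label{thm3}
Let $H$ be a non-normal subgroup of a finite group $G$, with core $M$ and normal closure $N$, and suppose that $(G,H)$ satisfies $\Fp$. Then $N$ is a $p$-group for some prime $p$. If $p$ is odd, then $M=1$, $N$ is elementary abelian, and one of the following holds.
\begin{enumerate}[$(a)$]
\item $(G,N)$ is a Gagola pair.
\item $|G|$ is odd, $|N|\equiv 3\pmod 4$, $(G,N)$ is a Camina pair, and $N\setminus\{1\}$ is the union of two mutually inverse classes of $G$.
\end{enumerate}
Conversely, in $(a)$ and $(b)$ every subgroup $1<H<N$ satisfies $\Fp$. For $p=2$, there are examples with $M\neq 1$ and $|N:M|=2^n$ for every $n\geq 2$.
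\end{theorem}

Finally, Problem 1 of \cite{QT} asks about subgroups $H$ such that the elements of each coset $xH\neq H$ have equal order. The normal case is the subject of \cite{Camina2}, and the general case reduces to it.

\begin{corol}\label{cor2}
Let $H$ be a non-normal subgroup of a finite group $G$, with core $M$ and normal closure $N$. The order function is constant on every coset $xH\neq H$ if and only if it is constant on $N\setminus M$ and on every coset $xN\neq N$. In this case $N/M$ has prime exponent.
\end{corol}

The first step in the proof of Theorem \ref{thm1} is that $N\setminus M$ is a single conjugacy class. Classes of this form were recently studied by Lewis, Morotti, Pacifici, Sanus and Tong-Viet \cite{LMPST}, and they exist with $M\neq 1$ for every prime. The further condition that $(G,N)$ is a Camina pair is what forces $p=2$, by a count of involutions.

\medskip
\noindent
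\textbf{Notation.} All groups are finite, and character theory notation is that of \cite{Isaacs}. For $Y\unlhd G$, the set $\Irr(G\mid Y)$ consists of the irreducible characters of $G$ whose kernels do not contain $Y$, and $T_\lambda$ is the inertia group in $G$ of $\lambda\in\Irr(Y)$. We write $\nu(\chi)$ for the Frobenius--Schur indicator of $\chi$ and $i(G)$ for the number of involutions in $G$. For $X\subseteq G$, put $\widehat{X}=\sum_{x\in X}x\in\CC G$.

\section{Preliminaries}

We start with a short new proof of \cite[Theorem 1]{QT}.

\begin{lem}\label{lem:equiv}
Let $1<H<G$. Then $(G,H)$ satisfies $\CI$ if and only if it satisfies $\F$.
\end{lem}
\begin{proof}
For $\lambda\in\Irr(H)$, let $e_\lambda$ be the corresponding central idempotent of $\CC H$. The module $\CC Ge_\lambda$ affords $\lambda(1)\lambda^G$. Hence $\lambda^G$ is homogeneous if and only if every class sum of $G$ acts on this module as a scalar, that is, $\widehat{C}e_\lambda\in\CC e_\lambda$ for every class $C$. Now $\widehat{C\cap H}\,e_\lambda\in\CC e_\lambda$, because $\widehat{C\cap H}$ is central in $\CC H$, whereas $\widehat{C\setminus H}\,e_\lambda$ is supported outside $H$. So $\lambda^G$ is homogeneous if and only if $\widehat{C\setminus H}\,e_\lambda=0$ for all $C$.

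The idempotents $e_\lambda$ with $\lambda\neq 1_H$ are orthogonal, with sum $1-\widehat{H}/|H|$. Thus $\CI$ holds if and only if $\widehat{C\setminus H}\,(1-\widehat{H}/|H|)=0$ for all $C$. This says that each $C\setminus H$ is a union of left cosets of $H$, which is $\F$.
\end{proof}

The next lemma is the basis of all our reductions. Its assertion about the cosets of $N$ was obtained for conditions $\F$ and $\Fp$ in \cite{QT}; the new point is the assertion about $N\setminus M$.

\begin{lem}\label{lem:constant}
Let $H$ be a non-normal subgroup of $G$, with core $M$ and normal closure $N$. Let $f$ be a map from $G$ to any set which is constant on conjugacy classes. Then $f$ is constant on every coset $xH\neq H$ if and only if $f$ is constant on $N\setminus M$ and on every coset $xN\neq N$.
\end{lem}
\begin{proof}
A coset $xH\neq H$ lies either in $N\setminus M$ or in a coset $xN\neq N$, so the second condition implies the first.

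Assume the first condition. By conjugation, $f$ is constant on $xA$ and on $Ax$ whenever $A$ is a conjugate of $H$ and $x\notin A$. Let $A\neq B$ be conjugates of $H$. For $a\in A\setminus B$ and $b\in B\setminus A$ we have
\[f(a)=f(ab)=f(b).\]
So $f$ takes one value $c(A,B)=c(B,A)$ on $(A\setminus B)\cup(B\setminus A)$. A group is not the union of two proper subgroups, so $A\setminus B$ meets $A\setminus B_1$ for every conjugate $B_1\neq A$. Thus $c(A,B)$ does not depend on $B$, and by symmetry it is a constant $c$. Writing $U=\bigcup_{g\in G}H^g$, we have shown that $f=c$ on $U\setminus M$.

If $x\notin U$ and $u\in U$, then $f(xu)=f(x)$. Since $U$ generates $N$, it follows that $f$ is constant on each coset $xN\neq N$. Finally, let $x\in N\setminus U$ and write $x=u_1\cdots u_r$ with all $u_j\in U$. Let $y=u_1\cdots u_j$ be the last partial product lying in $U$, and let $A$ be a conjugate of $H$ containing $u_{j+1}$. As $yu_{j+1}\notin U$, we have $y\notin A$. Hence $y\in U\setminus M$ and $f(yu_{j+1})=f(y)=c$. The later partial products all lie outside $U$, so $f(x)=c$.
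\end{proof}

The following two lemmas collect standard facts about Camina pairs and Gagola pairs. We include the proofs for completeness.

\begin{lem}\label{lem:camina}
Let $(G,Y)$ be a Camina pair with $Y$ a $p$-group. Let $P$ be a Sylow $p$-subgroup of $G$, and let $1_Y\neq\lambda\in\Irr(Y)$.
\begin{enumerate}[$(1)$]
\item $\cent_Y(s)=1$ for every $p'$-element $s\neq 1$ of $G$, and $T_\lambda$ is a $p$-group.
\item Exactly one $\chi\in\Irr(G)$ lies over $\lambda$, the index $|T_\lambda:Y|$ is a square, and
\[\chi(1)=|G:T_\lambda|\,\lambda(1)\,|T_\lambda:Y|^{1/2}.\]
\item $T_\lambda=P$ for some nontrivial linear $\lambda$. In particular, $|P:Y|$ is a square.
\item An involution in $G\setminus Y$ inverts every element of $Y$.
\item If $p$ is odd, then $i(G)=|Y|\,i(G/Y)$ and
\[\sum_{\chi\in\Irr(G\mid Y)}\nu(\chi)\chi(1)=(|Y|-1)\,i(G/Y).\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $y\in\cent_Y(s)$, then $sy$ is conjugate to $s$, so $y=1$. Now let $s$ have prime order different from $p$. An $s$-invariant class of $Y$ has $p$-power size, so it meets $\cent_Y(s)$ and is trivial. By Brauer's permutation lemma \cite[Theorem 6.32]{Isaacs}, $s$ does not fix $\lambda$.

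(2) By Lemma \ref{lem:equiv}, $\lambda^G=a\chi$ with $\chi\in\Irr(G)$. Clifford's theorem gives $\chi(1)=a|G:T_\lambda|\lambda(1)$, and comparing degrees yields $a^2=|T_\lambda:Y|$.

(3) Take a nontrivial character of $Y/[Y,P]$, and apply (1) and (2).

(4) If $x\notin Y$ is an involution, then $(xy)^2=1$ for all $y\in Y$.

(5) A coset which is an involution of $G/Y$ contains an involution, and hence consists of involutions. This gives the first formula. For the second, subtract the identity $1+i(X)=\sum_{\chi\in\Irr(X)}\nu(\chi)\chi(1)$ \cite[Corollary 4.6]{Isaacs} for $X=G/Y$ from the same identity for $X=G$.
\end{proof}

\begin{lem}\label{lem:gagola}
Let $1<Y<G$ with $Y\unlhd G$. Then $(G,Y)$ is a Gagola pair if and only if $|\Irr(G\mid Y)|=1$. In this case $G$ is transitive on $\Irr(Y)\setminus\{1_Y\}$.
\end{lem}
\begin{proof}
If $(G,Y)$ is a Gagola pair, then $G$ is transitive on $\Irr(Y)\setminus\{1_Y\}$ by \cite[Corollary 6.33]{Isaacs}, and so $|\Irr(G\mid Y)|=1$ by Lemma \ref{lem:equiv}. Conversely, if $\Irr(G\mid Y)=\{\chi\}$, then $\chi(1)\chi$ is the difference of the regular characters of $G$ and $G/Y$. Hence every irreducible character of $G$ is constant on $Y\setminus\{1\}$ and on each coset $xY\neq Y$.
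\end{proof}

\begin{lem}\label{lem:pgroup}
Let $H$ be a non-normal subgroup of $G$ satisfying $\Fp$, with core $M$ and normal closure $N$. Then $N\setminus M=K\cup K^{-1}$ for a class $K$ of $G$, and $xN\subseteq x^G\cup(x^{-1})^G$ for all $x\in G\setminus N$. Moreover, $N$ is a $p$-group for some prime $p$, $N/M$ is elementary abelian, and $N<G$.
\end{lem}
\begin{proof}
The first assertion is Lemma \ref{lem:constant} for $f(x)=x^G\cup(x^{-1})^G$. It shows that $N/M$ is a chief factor of $G$. Some element $x\in N\setminus M$ has order a power of a prime $p$, and then so do all elements of $N\setminus M$. Thus $N/M$ is an elementary abelian $p$-group, and $N<G$ because $H$ is not normal.

By \cite[Theorem 2]{QT}, $N$ is nilpotent. If $s\in N$ is a $p'$-element, then $s\in M$, so $xs\in N\setminus M$ is a $p$-element. As $s$ commutes with $x$, we get $s=1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

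We first translate $\F$ into a statement about normal subgroups.

\begin{prop}\label{prop:reduction}
Let $H$ be a non-normal subgroup of $G$, with core $M$ and normal closure $N$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $(G,H)$ satisfies $\F$.
\item $(G,N)$ is a Camina pair and $N\setminus M$ is a class of $G$.
\item $(G/M,N/M)$ is a Gagola pair, and either $M=1$ or $(G,M)$ is a Camina pair.
\end{enumerate}
\end{prop}
\begin{proof}
The equivalence of (1) and (2) is Lemma \ref{lem:constant} for $f(x)=x^G$, with $N<G$ supplied by Lemma \ref{lem:pgroup}. Clearly (2) implies (3). Under (3), the class of any $x\in G\setminus M$ is the full preimage of the class of $xM$ in $G/M$, and (2) follows.
\end{proof}

By Lemma \ref{lem:pgroup}, it remains to study the following situation.

\smallskip
\noindent
$(*)$: $1<M<N$ are normal $p$-subgroups of $G$, $(G,M)$ is a Camina pair and $(G/M,N/M)$ is a Gagola pair.

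\smallskip
Under $(*)$ we write $q=|N:M|$ and let $P$ be a Sylow $p$-subgroup of $G$. As above, $(G,N)$ is a Camina pair and $N\setminus M$ is a class of size $(q-1)|M|$. In particular, $q-1$ divides $|G|$.

\begin{prop}\label{prop:square}
Assume $(*)$. Then $q$ is a square and $|M|$ is a power of $q$.
\end{prop}
\begin{proof}
Both $|P:M|$ and $|P:N|$ are squares by Lemma \ref{lem:camina}(3), and hence so is $q$. By Lemma \ref{lem:camina}(1), every Sylow subgroup of $G$ for a prime other than $p$ acts semiregularly on $M\setminus\{1\}$. So $q-1$ divides $|M|-1$. As $q$ and $|M|$ are powers of $p$, it follows that $|M|$ is a power of $q$.
\end{proof}

\begin{prop}\label{prop:two}
Assume $(*)$. Then $p=2$.
\end{prop}
\begin{proof}
Suppose that $p$ is odd. Since $(*)$ passes to $G/M'$, we may assume that $M$ is abelian. Write $|P:N|=e^2$ with $e>0$.

By Lemma \ref{lem:gagola}, $\Irr(G/M\mid N/M)$ consists of one character $\theta$, and $G$ is transitive on the $q-1$ nontrivial characters of $N/M$. Lemma \ref{lem:camina}(2),(3) gives $\theta(1)=(q-1)e$. Being unique, $\theta$ is real, so $\nu(\theta)=\pm1$. Lemma \ref{lem:camina}(5) for the pair $(G/M,N/M)$ now yields $\nu(\theta)e=i(G/N)\geq 0$. Therefore
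\[i(G/N)=e\qquad\text{and}\qquad i(G/M)=qe.\]

Next we apply Lemma \ref{lem:camina} to the pair $(G,M)$. By part (2), the degree of $\chi\in\Irr(G\mid M)$ is the sum of $|T_\lambda:M|^{1/2}$ over the characters $\lambda\in\Irr(M)$ lying under $\chi$. By part (1), $|T_\lambda:M|\leq|P:M|=qe^2$. So part (5) gives
\[
(|M|-1)\,qe=\sum_{\chi\in\Irr(G\mid M)}\nu(\chi)\chi(1)\leq\sum_{1_M\neq\lambda\in\Irr(M)}|T_\lambda:M|^{1/2}\leq(|M|-1)\,q^{1/2}e.
\]
This is impossible, since $|M|>1$ and $q>1$.
\end{proof}

\begin{prop}\label{prop:abelian}
Assume $(*)$. Then $G\setminus N$ contains an involution, and $N$ is abelian.
\end{prop}
\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:camina}(4). Suppose then that every involution of $G$ lies in $N$. By Propositions \ref{prop:square} and \ref{prop:two}, $q$ is a power of $4$, so $3$ divides $|G|$.

Let $s\neq 1$ have odd order. Then $\norm_G(\la s\ra)\cap N=\cent_N(s)=1$, and hence
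\begin{equation}\label{eq:odd}
\norm_G(\la s\ra)\text{ has odd order.}
\end{equation}
We claim that $P\unlhd G$. Otherwise $G/O_2(G)$ has an involution. By a consequence of Baer's theorem \cite[Theorem 2.13]{IsaacsFGT}, it inverts an element of odd prime order in $G/O_2(G)$. Lift that element to an element $s\in G$ of the same order. By the Frattini argument, $\norm_G(\la s\ra)$ maps onto the normalizer of the image of $\la s\ra$, contrary to \eqref{eq:odd}.

Thus $P\unlhd G$. By \eqref{eq:odd}, each nontrivial element of odd order acts fixed-point-freely on $P$, and so also on $P/N$. A finite group with a fixed-point-free automorphism of order $3$ is nilpotent of class at most $2$ \cite{Neumann}. Hence $P'\leq\z(P)$.

Suppose first that $N<P$, and take $z\in P\setminus N$. For $n\in N$ there is $g\in G$ with $z^g=zn$. Then $gN$ lies in $\cent_{G/N}(zN)$, which is a $2$-group. So $g\in P$ and $n=[z,g]\in P'$. It follows that $N\leq\z(P)$, and the class $N\setminus M$ has odd size. But its size is $(q-1)|M|$, which is even.

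Therefore $N=P$. Let $x\in N\setminus M$. Since $|G:N|$ is odd, $|x^N|$ is the $2$-part of $|x^G|$, namely $|M|$. As $N/M$ is abelian, $x^N=xM$, and so $M\leq N'\leq\z(N)$. Now
\[q=|N|/|x^N|=|\cent_N(x)|\geq|M\la x\ra|>|M|,\]
contradicting Proposition \ref{prop:square}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By Lemma \ref{lem:equiv} and Proposition \ref{prop:reduction}, each of $(a)$ and $(b)$ implies $\CI$. Conversely, assume $\CI$. If $M=1$, then Proposition \ref{prop:reduction} gives $(a)$. If $M\neq 1$, then $(*)$ holds by Proposition \ref{prop:reduction} and Lemma \ref{lem:pgroup}, and $(b)$ follows from Propositions \ref{prop:square}, \ref{prop:two} and \ref{prop:abelian}. Finally, $N/M$ is a chief factor of $G$. So a subgroup strictly between $M$ and $N$ is non-normal, with core $M$ and normal closure $N$, and the first part applies to it.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
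In both cases of Theorem \ref{thm1}, $N$ is an abelian $p$-group. If $p$ is odd, then $(a)$ holds, so $N$ is elementary abelian and $\Irr(G\mid N)=\{\chi\}$ for some $\chi$. For nontrivial $\lambda\in\Irr(H)$, no constituent of $\lambda^G$ has $N$ in its kernel. Hence $\lambda^G=(|G:H|/\chi(1))\chi$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Affine groups over finite local rings are a known source of Gagola characters; see \cite{Gagola,Lewis}. We begin with a subgroup of such a group and enlarge it, so that the quotient by the minimal normal subgroup also has a Gagola character.

Let $k=\FF_q$ with $q=4^m$, and let $\Tr\colon k\to\FF_2$ be the trace. The map $u\mapsto\sqrt{u}$ is an automorphism of $k$, and $\Tr(\sqrt u)=\Tr(u)$. Since $\dim_{\FF_2}k$ is even, there is an $\FF_2$-bilinear form on $k$ whose sum with its transpose is nondegenerate. Every $\FF_2$-bilinear form on $k$ can be written as $\Tr(u\gamma(u'))$ with $\gamma\colon k\to k$ additive. So we may fix an additive map $\gamma$ such that
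\[\omega(u,u')=\Tr\bigl(u\gamma(u')+u'\gamma(u)\bigr)\]
is a nondegenerate alternating form.

Let $R=k[X]/(X^q+X+1)$, and let $\xi$ be the image of $X$. Let $\ell\colon R\to k$ be the coefficient of $\xi^{q-1}$ with respect to the basis $1,\xi,\dots,\xi^{q-1}$. For $a\in k$, the substitution $\xi\mapsto\xi+a$ defines a $k$-algebra automorphism $y\mapsto y^{(a)}$ of $R$, and $(y^{(a)})^{(a')}=y^{(a+a')}$.

\begin{lem}\label{lem:R}
The following hold.
\begin{enumerate}[$(1)$]
\item The bilinear form $(d,y)\mapsto\ell(dy)$ on $R$ is nondegenerate.
\item $\xi$ is a unit and $\ell(\xi^{-1})=1$.
\item $\ell(y^{(a)})=\ell(y)$ and $\ell(\xi y^{(a)})=\ell(\xi y)+a\ell(y)$ for all $y\in R$ and $a\in k$.
\end{enumerate}
\end{lem}
\begin{proof}
If $y\neq 0$ has degree $j<q$ in $\xi$, then $\ell(\xi^{q-1-j}y)\neq 0$. This proves (1), and (2) holds because $\xi^{-1}=\xi^{q-1}+1$. Translation preserves the coefficient of $\xi^{q-1}$ in a polynomial of degree less than $q$, which is the first formula in (3). Applying it to $\xi y^{(a)}$ gives the second.
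\end{proof}

Let $V=k[t]/(t^4)$, with elements written as $v=v_0+v_1t+v_2t^2+v_3t^3$. Make the $k$-space $W=V\oplus R$ into a group by setting
\[(v,y)(v',y')=\bigl(v+v'+\sqrt{v_0\,\ell(y')}\;t^3,\;y+y'\bigr).\]
This is a group law because the term under the square root is biadditive and does not involve $v_3$ or $v_3'$. Multiplication by a scalar in $k^\times$ is an automorphism of this group. So is any $k$-linear bijection of $W$ that fixes $(t^3,0)$ and preserves the functions $v_0$ and $\ell(y)$.

The set
\[B=\{1+at+bt^2+(ab+a^3)t^3: a,b\in k\}\]
is a subgroup of order $q^2$ in the unit group of $V$. Indeed, the product of the elements with parameters $(a,b)$ and $(a',b')$ is the element with parameters $(a+a',b+b'+aa')$. For $f\in B$ with parameters $(a,b)$, and for $d\in R$, define
\begin{align*}
\beta_f(v,y)&=(fv,\;y^{(a)}),\\
\delta_d(v,y)&=\bigl(v+\ell(dy)\,t^2+\bigl(\ell(\xi dy)+\gamma(\ell(d))\,v_0\bigr)t^3,\;y\bigr).
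\end{align*}
These are $k$-linear automorphisms of the group $W$. We have $\beta_f\beta_{f'}=\beta_{ff'}$ and $\delta_d\delta_{d'}=\delta_{d+d'}$. By Lemma \ref{lem:R}(3), both $\beta_f\delta_d$ and $\delta_{d^{(a)}}\beta_f$ send $(v,y)$ to
\[\bigl(fv+\ell(dy)\,t^2+\bigl(a\ell(dy)+\ell(\xi dy)+\gamma(\ell(d))\,v_0\bigr)t^3,\;y^{(a)}\bigr).\]
Hence $\Gamma=\{\delta_d\beta_f: d\in R,\ f\in B\}$ is a group, of order $q^{q+2}$, and it commutes with the scalars. Put
\[G=W\rtimes(\Gamma\times k^\times),\qquad N=\{(v,0):v\in t^2V\},\qquad M=\{(v,0):v\in t^3V\}.\]
Then $G$ is solvable of order $q^{2q+6}(q-1)$. The subgroups $M<N$ are central in $W$ and normal in $G$, of orders $q$ and $q^2$.

Below we identify the linear characters of a $k$-space with its $k$-linear functionals, the functional $\varphi$ corresponding to $w\mapsto(-1)^{\Tr(\varphi(w))}$.

\begin{prop}\label{prop:top}
$(G/M,N/M)$ is a Gagola pair.
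\end{prop}
\begin{proof}
The group $W/M$ is the additive group of a $k$-space of dimension $q+3$. It has $(q-1)q^{q+2}$ characters that are nontrivial on $N/M$, and one of them is given by the functional $v_2$. Composing this functional with $c\,\delta_d\beta_f$, where $c\in k^\times$, we obtain
\[c\bigl(v_2+av_1+bv_0+\ell(dy^{(a)})\bigr).\]
By Lemma \ref{lem:R}(1), this equals $v_2$ only if $c=1$, $a=b=0$ and $d=0$. Since $|\Gamma\times k^\times|=(q-1)q^{q+2}$, the group $\Gamma\times k^\times$ permutes these characters regularly. By the Clifford correspondence, $|\Irr(G/M\mid N/M)|=1$, and Lemma \ref{lem:gagola} applies.
\end{proof}

\begin{prop}\label{prop:bottom}
$(G,M)$ is a Gagola pair.
\end{prop}
\begin{proof}
Let $A=\{(v,y)\in W: v_0=0\}$. This is a normal subgroup of $G$ of index $q$ in $W$, and its group law is the addition of a $k$-space of dimension $q+3$. Let $\mu\in\Irr(A)$ be given by the functional $v_3$. On $A$, the composite of this functional with $c\,\delta_d\beta_f$ is
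\[c\bigl(v_3+av_2+bv_1+\ell(\xi dy^{(a)})\bigr).\]
As $\xi$ is a unit, we see as before that $\Gamma\times k^\times$ acts regularly on the characters of $A$ that are nontrivial on $M$. Hence every member of $\Irr(G\mid M)$ lies over $\mu$, and $|T_\mu:A|=|W:A|=q$. By the Clifford correspondence and Lemma \ref{lem:gagola}, it suffices to show that only one irreducible character of $T_\mu$ lies over $\mu$.

For $u\in k$, put $w_u=(u,0)\in W$ and $g_u=w_u\delta_{u\xi^{-1}}\in G$. For $(v,y)\in A$ we have
\begin{align*}
w_u(v,y)w_u^{-1}&=\bigl(v+\sqrt{u\ell(y)}\,t^3,\;y\bigr),\\
\delta_{u\xi^{-1}}(v,y)&=\bigl(v+u\ell(\xi^{-1}y)\,t^2+u\ell(y)\,t^3,\;y\bigr).
\end{align*}
Thus conjugation by $g_u$ changes $v_3$ by $u\ell(y)+\sqrt{u\ell(y)}$, which has trace zero. So $g_u\in T_\mu$, and the $q$ elements $g_u$ form a transversal for $A$ in $T_\mu$.

By Lemma \ref{lem:R}(2), $\delta_{u\xi^{-1}}(w_{u'})=(u'+u'\gamma(u)t^3,0)$. Therefore
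\[g_ug_{u'}=\bigl(u'\gamma(u)t^3,0\bigr)\,g_{u+u'}.\]
It follows that $T_\mu/A$ is isomorphic to the additive group of $k$, and that
\[\mu([g_u,g_{u'}])=(-1)^{\omega(u,u')}.\]
Since $\omega$ is nondegenerate, $T_\mu/\ker\mu$ is extraspecial of order $2q$, with center $A/\ker\mu$. Such a group has exactly one irreducible character that is nontrivial on its center.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The first assertion follows from Propositions \ref{prop:top} and \ref{prop:bottom}. Since $N/M$ is a chief factor of order $q\geq 4$, there is a subgroup $H$ with $M<H<N$. It is non-normal, with core $M$ and normal closure $N$, and it satisfies $\CI$ by Proposition \ref{prop:reduction} and Lemma \ref{lem:equiv}. Theorem \ref{thm1} excludes every index other than a power of $4$.
\end{proof}

\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor2}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
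By Lemma \ref{lem:pgroup}, $N$ is a $p$-group, $N/M$ is elementary abelian of some order $q$, and $N\setminus M=K\cup K^{-1}$ for a class $K$. Assume that $p$ is odd.

Let $Y\in\{M,N\}$ and $x\in G\setminus Y$. By Lemma \ref{lem:pgroup}, $xY\subseteq x^G\cup(x^{-1})^G$. We claim that $xY\subseteq x^G$. If not, then $x^G\neq(x^{-1})^G$ and $(x^{-1})^g\in xY$ for some $g\in G$. The map $w\mapsto(w^{-1})^g$ then permutes $xY$ and interchanges $xY\cap x^G$ with $xY\cap(x^{-1})^G$. So $|Y|$ is even, a contradiction. Hence $(G,N)$ is a Camina pair, and so is $(G,M)$ if $M\neq 1$.

If $K=K^{-1}$, then $(G,H)$ satisfies $\F$ by Proposition \ref{prop:reduction}, and Theorem \ref{thm1} gives $M=1$ and $(a)$. Suppose that $K\neq K^{-1}$. By Lemma \ref{lem:camina}(4), $G$ has no involution. Thus $|G|$ is odd, and so is $|K|=(q-1)|M|/2$. This gives $q\equiv 3\pmod 4$, so $q$ is not a square. If $M\neq 1$, then Lemma \ref{lem:camina}(3) for $M$ and for $N$ would show that $q$ is a square. Hence $M=1$ and $(b)$ holds. The converse is clear, since a coset $xH\neq H$ lies in $N\setminus\{1\}$ or in a coset $xN\neq N$.

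It remains to give the examples for $p=2$. For even $n$, use Theorem \ref{thm2}. For odd $n\geq 3$, let $k=\FF_{2^n}$ and let $N$ be Higman's Suzuki $2$-group \cite{Higman} on the set $k\times k$, with product
\[(a,b)(a',b')=(a+a',\;b+b'+aa'^2).\]
Let $c\in k^\times$ act by $(a,b)\mapsto(ca,c^3b)$. As $3$ does not divide $2^n-1$, the group $G=N\rtimes k^\times$ is a Frobenius group with kernel $N$, so $(G,N)$ is a Camina pair. Put $M=\{(0,b):b\in k\}$ and $x=(1,0)$. The $N$-conjugates of $x$ are the elements $(1,a+a^2)$, and those of $x^{-1}=(1,1)$ are the elements $(1,1+a+a^2)$, for $a\in k$. Since $1$ has trace $1$ over $\FF_2$, these together make up $xM$. Hence $N\setminus M=x^G\cup(x^{-1})^G$. Every subgroup $H$ with $M<H<N$ therefore satisfies $\Fp$, and it has core $M$ and normal closure $N$.
\end{proof}

The last examples have nonabelian $N$, so Corollary \ref{cor1} does not extend to condition $\Fp$.

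\begin{proof}[\textbf{Proof of Corollary \ref{cor2}}]
The equivalence is Lemma \ref{lem:constant} for the order function. Suppose that the conditions hold. Let $x\in N\setminus M$, and let $p$ be a prime dividing the common order of the elements of $N\setminus M$. Then $x^p$ has smaller order than $x$, so $x^p\in M$. Thus $N/M$ has exponent $p$.
\end{proof}

\end{document}
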